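# Return to the Vacuum after an Inhomogeneous Quench in General Conformal Field Theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goto, Nozaki, Ryu, Tamaoka and Tan studied the sine-square-deformed (SSD) quench of a Gibbs state in two-dimensional free-fermion and holographic conformal field theories (CFTs). They conjectured that in every CFT the mutual information tends to its vacuum value. We prove this for compact unitary bosonic CFTs with a convergent operator product expansion at genus two, in every spacetime dimension $d\ge2$ and at every temperature. We also determine the late-time state. Up to an error of exact order $t^{-2\Delta_{\min}}$, where $\Delta_{\min}$ is the lowest positive scaling dimension, its purification is obtained from the vacuum by orthogonal isometries localized at the fixed point of the quench. If one region surrounds the fixed point, and no operator of dimension at most $2\Delta_{\min}$ other than the identity has a thermal expectation value, the mutual information approaches its limit from below with a deficit of exact order $t^{-4\Delta_{\min}}$. For the Ising CFT this is $t^{-1/2}$.

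## I. Introduction

A quench in an interacting system usually ends in a state that looks thermal in every small region. Spatially deformed Hamiltonians offer a way around this, because they can move entropy into a small part of the system and leave the rest cold [2]. In CFT some of these deformations generate conformal maps, and the dynamics can be followed exactly [3].

We consider a CFT on the unit sphere $S^{d-1}$ with energy density $h$. Let $\vartheta$ be the angle from a chosen point $X_f$, called the fixed point. The undeformed and SSD Hamiltonians are
$$
H_0=\int h,\qquad H_{\rm SSD}=\int(1-\cos\vartheta)\,h .
$$
For $d=2$ this is the usual SSD on a circle of length $2\pi$. The system starts in the Gibbs state and evolves as
$$
\rho(t)=e^{-itH_{\rm SSD}}\rho\, e^{itH_{\rm SSD}},\qquad \rho=e^{-\beta H_0}/Z(\beta).
$$

For $d=2$ and high temperature, Ref. [1] found that the thermal entropy collects at $X_f$ in a "black hole-like excitation", while intervals away from $X_f$ acquire the vacuum entanglement entropy. In the free-fermion and holographic theories, the mutual information of two intervals also tends to its vacuum value, even when one interval contains $X_f$. The authors conjectured that this holds in any CFT.

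Later work extended the setting. Wen, Fan and Vishwanath obtained the energy density, entropy and entanglement Hamiltonian of a single interval for Floquet drives on the line, where Virasoro symmetry fixes these quantities [4]. Boundary states and thermofield doubles were treated in the free-fermion and holographic theories [5,6]. The bulk geometry was studied in [7], and deformed dynamics for $d>2$ in [8].

To our knowledge the conjecture has remained open. Mutual information depends on the whole operator content, so symmetry does not fix it. It is also only lower semicontinuous in the state, so local convergence to the vacuum does not suffice. Finally, the state of a region containing $X_f$ never approaches the vacuum.

In this paper we prove the conjecture with rates (Theorem 2) and identify the late-time state (Theorem 1). The main tool is a Lipschitz bound for mutual information near the vacuum, which remains valid when one region includes a purifying system (Theorem 3). We use neither replicas nor a high-temperature or large-$c$ limit.

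Several ingredients come from earlier work. The role of the lightest distinguishing operator in short-distance relative entropy is known from replica calculations [9,10]. Dominating the vacuum by an unentangled functional is an idea of Hollands and Sanders [11]. Finiteness of, and bounds on, the *vacuum* mutual information were obtained in [12–15].

## II. Setup and the two exponents

We subtract the vacuum energy, so the eigenvalues of $H_0$ are the scaling dimensions $\Delta_k$. The vacuum vector is $\Omega$ and the vacuum state is $\omega$. A *cap* is a round ball on the sphere, which for $d=2$ is an interval.

Let $\tau$ be the time on the cylinder and $\theta=\pi-\vartheta$. Minkowski coordinates are defined by
$$
u=x^0-|\mathbf x|=\tan\tfrac{\tau-\theta}{2},\qquad v=x^0+|\mathbf x|=\tan\tfrac{\tau+\theta}{2}.
$$
The fixed point is spatial infinity, and at $\tau=0$ we have $\partial_{x^0}=(1-\cos\vartheta)\partial_\tau$. Up to a constant, therefore, $H_{\rm SSD}=P$ and $H_0=(P+K)/2$, where $P$ generates Minkowski time translations and $K$ is the corresponding special conformal generator.

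Let $O_\ell$ be the cap $|\mathbf x|<\ell$. Its complement $V_\ell$ is the cap of angular radius $2\operatorname{arccot}\ell$ around $X_f$. We write $\mathcal M(A)$ for the von Neumann algebra of a region $A$, put $\mathcal M_\ell=\mathcal M(O_\ell)$, and denote the dilation by a factor $r$ by $\delta_r$.

For the algebra $\mathcal N$ of a cap, with vacuum modular operator $\boldsymbol\Delta_{\mathcal N}$, define
$$
j_{\mathcal N}(x)=\boldsymbol\Delta_{\mathcal N}^{1/4}x\Omega,\qquad 
\|f\|_2=\sup_{0\ne x\in\mathcal N}\frac{|f(x)|}{\|j_{\mathcal N}(x)\|}
\tag{1}
$$
for a normal functional $f$. For a state $\varphi$, $\log\|\varphi\|_2^2$ is the sandwiched Rényi divergence of order two from the vacuum. We abbreviate $j=j_{\mathcal M_1}$. The vector $j(x)$ is the state that $x$ creates in radial quantization.

We make three assumptions.

**(H1) Unitary CFT.** The local algebras form a bosonic, conformally covariant net with positive energy, a unique vacuum and a stress tensor. Then $\Omega$ is cyclic and separating for the algebra of each cap, that algebra is a type III factor with geometric modular flow, and its commutant is the algebra of the complementary cap [16].

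**(H2) Compactness.** $Z(\beta)<\infty$ for all $\beta>0$.

**(H3) Convergent operator product expansion.** To an orthonormal eigenbasis $|k\rangle$ of $H_0$ correspond linearly independent local operators $\mathcal O_k$ at the origin, with $|0\rangle=\Omega$ and $\mathcal O_0=1$. For each $\beta>0$ there is $r_\beta\in(0,1)$ such that
$$
Z_2(\beta)=\sum_{k,m,n} r_\beta^{2\Delta_k}e^{-\beta(\Delta_m+\Delta_n)/2}\,|\langle m|\mathcal O_k|n\rangle|^2<\infty ,
\tag{2}
$$
and, between energy eigenstates,
$$
\delta_r(x)=\sum_k r^{\Delta_k}\langle k|j(x)\rangle\,\mathcal O_k\qquad (x\in\mathcal M_1,\ r\le r_\beta).
\tag{3}
$$

Equation (3) is the state–operator expansion, and (2) is the genus-two partition function in the sunset channel. For $d=2$, this convergence is part of Segal's definition of a CFT [17]. For the analogous partition function in $d>2$, see [18].

Two exponents control the dynamics:
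$$
\Delta_{\min}=\min_{k\neq0}\Delta_k,\qquad 
\Delta_\beta=\min\{\Delta_k:\ k\ne0,\ \operatorname{tr}\rho\,\mathcal O_k\neq0\}.
$$
The thermal energy density exceeds the vacuum one, so $0<\Delta_{\min}\le\Delta_\beta\le d$.

## III. The late-time state and the black hole-like excitation

Let $p_n$ be the Gibbs weights and $S_{\rm th}$ their entropy. We purify the system with a reference $R$:
$$
\Psi=\sum_n\sqrt{p_n}\,|n\rangle|n\rangle_R,\qquad \Psi(t)=(e^{-itH_{\rm SSD}}\otimes1)\Psi .
$$
Relative entropy $S(\cdot\|\cdot)$ is that of Araki. Mutual information is the relative entropy with respect to the product of the marginals, so no cutoff appears.

**Theorem 1.** *Assume (H1)–(H3). Let $t\ge1/r_\beta$ and $\ell\le t/2$, and put*
$$
\varepsilon=\frac{2\ell}{(1+t^2)\,r_\beta}\le1,\qquad C_\beta=\frac{Z_2(\beta)}{Z(\beta)} .
$$

*(a) On $\mathcal M_\ell$, both $\|\rho(t)-\omega\|^2$ and $S(\rho(t)\|\omega)$ are at most*
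$$
\|\rho(t)-\omega\|_2^2\le C_\beta\,\varepsilon^{2\Delta_\beta}.
$$

*(b) The correlations with the reference satisfy*
$$
2S_{\rm th}-I(V_\ell:R)=I(O_\ell:R)\le C_\beta\,\varepsilon^{2\Delta_{\min}} .
$$

*(c) There are time-dependent operators $W_n\in\mathcal M(V_\ell)$, with $W_m^*W_n=\delta_{mn}1$, such that*
$$
\Big\|\Psi(t)-\sum_n\sqrt{p_n}\,W_n\Omega\otimes|n\rangle_R\Big\|^2\le 2C_\beta\,\varepsilon^{2\Delta_{\min}} .
$$

*All these exponents are sharp. For fixed $\ell$ and large $t$, the quantities in (a) and (b), and the smallest possible error in (c), are bounded below by positive multiples of the right-hand sides.*

The proof is in Appendix B.

With a cutoff, part (b) would read $S_{V_\ell}-S_{O_\ell}=S_{\rm th}-I(O_\ell:R)$. It thus says that the excitation carries the entire thermal entropy. Since $\ell=t/2$ is allowed, a cap of angular radius about $4/t$ is enough to hold it.

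Part (c) gives the late-time density matrix,
$$
\rho(t)\approx\sum_n p_n\,W_n|\Omega\rangle\langle\Omega|W_n^* .
\tag{4}
$$
The right-hand side has exactly the Gibbs spectrum and is exactly the vacuum outside $V_\ell$. It replaces the product ansatz $\rho_{\mathcal V}\otimes\operatorname{tr}_{\mathcal V}|0\rangle\langle0|$ of [1], which, as noted there, cannot reproduce the mutual information between the excitation and its exterior.

## IV. Mutual information and its approach to the vacuum value

Let $A$ and $B$ be nonempty open regions contained in two disjoint closed caps. For $d=2$ this includes any two separated intervals. We write $I_t$ and $I_{\rm vac}$ for $I(A:B)$ in $\rho(t)$ and in $\omega$.

**Theorem 2.** *Assume (H1)–(H3). Then $I_{\rm vac}<\infty$, and the following hold as $t\to\infty$.*

*(i) If $X_f\notin\overline{A\cup B}$, then*
$$
I_t=I_{\rm vac}+O(t^{-2\Delta_\beta}).
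$$

*(ii) If $X_f\in A$, then*
$$
I_t=I_{\rm vac}-\mathcal D(t)+O(t^{-2\Delta_\beta}),\qquad 0\le \mathcal D(t)=O(t^{-4\Delta_{\min}}),
$$
*where $\mathcal D(t)=I(AB:R)-I(A:R)$.*

*(iii) If $A$ is a cap containing $X_f$ and $\Delta_\beta>2\Delta_{\min}$, there are constants $c_1,c_2>0$ such that, for large $t$,*
$$
c_1t^{-4\Delta_{\min}}\le I_{\rm vac}-I_t\le c_2t^{-4\Delta_{\min}} .
$$

Parts (i) and (ii) establish the conjecture of [1] under (H1)–(H3). As in that paper, the case of $X_f$ on the boundary of a region is excluded.

Part (iii) shows that the approach can be much slower than the $t^{-4}$ decay of the excess energy density in $d=2$.

- In the Ising CFT, $\Delta_{\min}=1/8$. The spin field is $\mathbb Z_2$-odd, so $\Delta_\beta\geq1$. The deficit is therefore of order $t^{-1/2}$ at every temperature.
- For the compact boson, $\Delta_{\min}\le1/2$. The two $U(1)$ symmetries and charge conjugation give $\Delta_\beta=2$. Part (iii) applies at every radius.

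To prove the theorem, we attach a number $F(\varphi)$ to each normal state $\varphi$ of $\mathcal M_\ell$.

- If $A\cup B\subset O_\ell$, let $F(\varphi)=I(A:B)_\varphi$.
- If $V_\ell\subset A$, let $F(\varphi)=I(A\mathcal K:B)_\Phi$, where $\Phi\in\mathcal H\otimes\mathcal K$ is any vector inducing $\varphi$ on $\mathcal M_\ell$. The value does not depend on this choice (Appendix C).

In both cases $F(\omega)=I_{\rm vac}$.

**Theorem 3.** *Assume (H1) and (H2). Let $B\subset D_1$ and $A\cap D_2=\emptyset$, where $D_1\subset D_2\subset O_\ell$ are caps and the pair $(D_1,D_2)$ is conformally equivalent to $(O_q,O_1)$ with $q<1$. Put $z_q=\operatorname{tr}q^{H_0/2}$. Then $I_{\rm vac}\le 2\log z_q$, and whenever $\|\varphi-\omega\|_2\le1$,*
$$
|F(\varphi)-I_{\rm vac}|\le(15+4\log z_q)\,\|\varphi-\omega\|_2 .
\tag{5}
$$

The proof is in Appendix C.

*Proof of Theorem 2 (i) and (ii).* Let $D_1$ be the cap containing $B$. We may assume $X_f\notin\overline{D_1}$. This is automatic in case (ii), and in case (i) it holds after exchanging $A$ and $B$ if necessary. Let $D_2$ be a slightly larger cap. Fix $\ell$ so large that $D_2\subset O_\ell$, and that $A\subset O_\ell$ in case (i) or $V_\ell\subset A$ in case (ii).

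Theorems 1(a) and 3 give
$$
F(\rho(t))=I_{\rm vac}+O(t^{-2\Delta_\beta}).
$$
In case (i) this is the claim.

In case (ii), $F(\rho(t))=I(AR:B)_{\Psi(t)}$. Equation (A6) below, with $Q=R$, gives
$$
F(\rho(t))-I_t=\mathcal D(t),\qquad 0\le\mathcal D(t)\le I(\mathcal M(A)':R)\le I(O_\ell:R).
$$
Theorem 1(b) completes the proof. ∎

The lower bound in (iii) is proved in Appendix D.

## V. Discussion and outlook

*Other initial states.* The upper bounds hold for any initial state $\rho\le Ce^{-\beta H_0}$, with $\Delta_\beta$ replaced by $\Delta_{\min}$ and with different constants. Indeed, such a state has finite entropy, and the condition is preserved by $H_0$ evolution. Operator monotonicity of the square root gives
$$
\|\rho^{1/4}\mathcal O_k\rho^{1/4}\|_{\rm HS}\le C^{1/2}\|e^{-\beta H_0/4}\mathcal O_ke^{-\beta H_0/4}\|_{\rm HS},
$$
which is all that the upper bounds in Appendix B use. Hence $I_t-I_{\rm vac}=O(t^{-2\Delta_{\min}})$. This class includes microcanonical states and the regularized boundary states of [5].

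*Other drives.* The Möbius Hamiltonians of [1] are linear combinations of $P$ and $K$. Any sequence of such pulses therefore has the form (B1) for some $\tau,r,b$. The upper bounds then hold with $\varepsilon=2\ell r/r_\beta$, provided $\varepsilon\le1$ and $|b|\ell\le1/2$.

*Outlook.* We have assumed (H3) rather than derived it from (H1) and (H2). We have not treated fermionic operator algebras, and we have not shown that the exponent $2\Delta_\beta$ in Theorem 2 is attained. It would also be useful to compute the coefficient in Theorem 2(iii).

## Appendix A: Modular theory and relative entropy

### 1. Modular facts

The following facts are standard [19,20].

**(M1)** We have $\|j_{\mathcal N}(x)\|^2\le\|x\Omega\|\,\|x^*\Omega\|$, and enlarging $\mathcal N$ does not increase $\|j_{\mathcal N}(x)\|$. Hence $\|f\|\le\|f\|_2$, and restriction to a smaller cap does not increase $\|f\|_2$. If $\|f\|_2<\infty$, then $f=\langle\xi,j_{\mathcal N}(\cdot)\rangle$ for a unique vector $\xi$, with $\|\xi\|=\|f\|_2$.

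**(M2)** The natural cone $\mathcal P$ is self-dual. It is the closure of both $j_{\mathcal N}(\mathcal N_+)$ and $j_{\mathcal N'}(\mathcal N'_+)$, so its vectors define positive functionals on both algebras. The modular conjugation satisfies $Jj_{\mathcal N}(x)=j_{\mathcal N}(x^*)$. A vector with $J\xi=\xi$ is a difference $\xi_+-\xi_-$ of orthogonal vectors in $\mathcal P$. Each normal state is induced by a unique vector of $\mathcal P$, which depends continuously on the state.

**(M3)** The identity of Buchholz, D'Antoni and Longo [19, Sec. 2], applied to the $sl(2,\mathbb R)$ generated by $P$ and $K$, states that
$$
j(\delta_q x)=q^{H_0}j(x)\qquad(x\in\mathcal M_1,\ 0<q\le1).
\tag{A1}
$$

Three consequences of (A1) will be used.

- The modular conjugation $J$ of $\mathcal M_1$ commutes with $H_0$, since $q^{H_0}$ preserves the $J$-real subspace.
- With (H2), regions in disjoint closed caps generate a tensor product. This is the split property [19].
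- The set $j(\mathcal M(D))$ is dense for every cap with $\overline D\subset O_1$. Indeed $D=gO_q$ for a conformal map $g$ preserving $O_1$, so this set equals $U(g)q^{H_0}j(\mathcal M_1)$.

### 2. Entropy inequalities

Relative entropy is monotone under channels, lower semicontinuous, and at least $\frac12\|\varphi-\sigma\|^2$ (Pinsker). For product reference states it obeys the chain rule [21, Ch. 5]
$$
S(\varphi\|\sigma_1\otimes\sigma_2)=I(1:2)_\varphi+S(\varphi_1\|\sigma_1)+S(\varphi_2\|\sigma_2).
\tag{A2}
$$
In particular, $\varphi\le\lambda\,\sigma_1\otimes\sigma_2$ for states $\sigma_i$ implies $I(1:2)_\varphi\le\log\lambda$. Expanding $S(\varphi\|\varphi_1\otimes\varphi_2\otimes\varphi_3)$ in two ways gives
$$
I(13:2)+I(1:3)=I(1:2)+I(12:3).
\tag{A3}
$$

Let $\operatorname{Fid}$ denote the root fidelity, and define $\|\cdot\|_2$ as in (1) for any faithful reference state $\sigma$. Monotonicity of sandwiched Rényi divergences in their order [22] gives
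$$
-2\log\operatorname{Fid}(\varphi,\sigma)\le S(\varphi\|\sigma)\le\log\|\varphi\|_2^2\le\|\varphi-\sigma\|_2^2 .
\tag{A4}
$$
The last step uses $\|\varphi\|_2^2=1+\|\varphi-\sigma\|_2^2$.

### 3. Complementary algebras

The familiar pure-state identity for mutual information holds for general algebras.

**Lemma.** *Let $\Phi\in\tilde{\mathcal H}\otimes Q$ be a unit vector whose reduced state $\pi$ on $Q$ has finite entropy. For every von Neumann algebra $\mathcal N$ on $\tilde{\mathcal H}$,*
$$
I(\mathcal N:Q)+I(\mathcal N':Q)=2S(\pi).
\tag{A5}
$$

*Proof.* Let $\varphi,\varphi'$ be the states induced on $\mathcal N,\mathcal N'$. Restrict to the supports of $\varphi$, $\varphi'$ and $\pi$, which contain $\Phi$. Let $T=d\varphi/d\varphi'$ be the spatial derivative, so that $d\varphi'/d\varphi=T^{-1}$.

The commutant of $\mathcal N\otimes B(Q)$ is $\mathcal N'$. The spatial-derivative formula for relative entropy [21, Ch. 5] therefore gives
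$$
I(\mathcal N:Q)=-\langle\log(T\otimes\pi)\rangle_\Phi,\qquad 
I(\mathcal N':Q)=-\langle\log(T^{-1}\otimes\pi)\rangle_\Phi .
$$
Both $T\otimes\pi$ and $T^{-1}\otimes\pi$ have expectation at most one in $\Phi$, and $\log\pi$ is integrable. Hence the positive and negative parts of $\log T$ are integrable in the joint spectral measure. Adding the two formulas proves (A5). ∎

Let $\mathcal B$ be split from $\mathcal N$, with $I(\mathcal N:\mathcal B)<\infty$. Equations (A3) and (A5) give
$$
\begin{aligned}
I(\mathcal NQ:\mathcal B)-I(\mathcal N:\mathcal B)
&=I(\mathcal N\vee\mathcal B:Q)-I(\mathcal N:Q)\\
&=I(\mathcal N':Q)-I((\mathcal N\vee\mathcal B)':Q).
\end{aligned}
\tag{A6}
$$
This quantity lies between $0$ and $I(\mathcal N':Q)$.

## Appendix B: Operator evolution and proof of Theorem 1

### 1. The Heisenberg picture

Let $\kappa_b$ be the special conformal map $u\mapsto u/(1+bu)$, $v\mapsto v/(1+bv)$. Then
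$$
\operatorname{Ad}e^{itP}=\operatorname{Ad}e^{i\tau H_0}\circ\delta_r\circ\kappa_b,\qquad
\tau=2\arctan t,\quad r=\frac1{1+t^2},\quad b=\frac t{1+t^2}.
\tag{B1}
$$
To check this, note that $\delta_r\kappa_b$ sends $u$ to $w=u/(1+t^2+tu)$. The cylinder time shift then sends $w$ to $(w+t)/(1-tw)=u+t$. The same holds for $v$.

On $\Psi$, the factor $e^{-i\tau H_0}$ acts as a unitary on $R$ that commutes with the reduced state $\rho_R$. It affects none of the quantities to be estimated. We drop it and call the resulting state $\Psi_t$.

The causal diamond of $O_\ell$ is $|u|,|v|<\ell$. Since $b\ell\le1/2$, the map $\kappa_b$ sends it into the diamond of $O_{2\ell}$. For $x\in\mathcal M_\ell$ we therefore have
$$
\delta_r\kappa_b(x)=\delta_s(x_t),\qquad x_t=\delta_{1/(2\ell)}\kappa_b(x)\in\mathcal M_1,\qquad s=2\ell r=\varepsilon r_\beta .
$$
By covariance and (M1), the map $j_{\mathcal M_\ell}(x)\mapsto j(x_t)$ is a contraction.

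### 2. Upper bounds

Put $\tilde{\mathcal O}_k=\rho^{1/4}\mathcal O_k\rho^{1/4}$, and for $y\in B(R)$ put $\tilde y=\rho^{1/4}y^T\rho^{1/4}$. Equation (2) says that
$$
\sum_k r_\beta^{2\Delta_k}\|\tilde{\mathcal O}_k\|_{\rm HS}^2=C_\beta .
$$
Hence (3), multiplied by $\rho^{1/4}$ on both sides, converges in Hilbert–Schmidt norm by the Cauchy–Schwarz inequality. Since $\Psi(x\otimes y)=\operatorname{tr}(\rho^{1/2}x\rho^{1/2}y^T)$, and the $k=0$ term is $\omega(x)\rho_R(y)$, we obtain
$$
(\Psi_t-\omega\otimes\rho_R)(x\otimes y)=\sum_{k\ne0}s^{\Delta_k}\langle k|j(x_t)\rangle\operatorname{tr}(\tilde{\mathcal O}_k\tilde y).
\tag{B2}
$$

Set $y=1$. The coefficients become $\operatorname{tr}\rho\,\mathcal O_k$. They vanish for $0<\Delta_k<\Delta_\beta$ and are bounded in modulus by $\|\tilde{\mathcal O}_k\|_{\rm HS}$. Thus
$$
\|\rho(t)-\omega\|_2^2\le\sum_{k\neq0}s^{2\Delta_k}|\operatorname{tr}\rho\,\mathcal O_k|^2\le C_\beta\varepsilon^{2\Delta_\beta}.
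$$
With (M1) and (A4), this proves (a).

For the reference state $\omega\otimes\rho_R$, the embedding in (1) sends $x\otimes y$ to $j_{\mathcal M_\ell}(x)\otimes\tilde y$, up to a unitary identification. By (B2) and (A4), on $\mathcal M_\ell\otimes B(R)$,
$$
S(\Psi_t\|\omega\otimes\rho_R)\le\sum_{k\ne0}s^{2\Delta_k}\|\tilde{\mathcal O}_k\|_{\rm HS}^2\le C_\beta\varepsilon^{2\Delta_{\min}} .
\tag{B3}
$$
Equations (A2) and (A5) now give (b).

For (c) we use the usual decoupling argument. The type III factor $\mathcal M(V_\ell)$ contains isometries $w_n$ with orthogonal ranges. The vector
$$
\Phi=\sum_n\sqrt{p_n}\,w_n\Omega\otimes|n\rangle_R
$$
induces $\omega\otimes\rho_R$ on $\mathcal M_\ell\otimes B(R)$, whose commutant is $\mathcal M(V_\ell)$. By Uhlmann's theorem for von Neumann algebras [23], the fidelity of the two states equals $\sup_U|\langle\Psi(t),U\Phi\rangle|$ over unitaries $U\in\mathcal M(V_\ell)$. By (A4) and (B3),
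$$
\inf_U\|\Psi(t)-U\Phi\|^2=2-2\operatorname{Fid}\le C_\beta\varepsilon^{2\Delta_{\min}} .
$$
Choose a nearly optimal $U$ and set $W_n=Uw_n$.

### 3. Sharpness

Fix $\ell$ and $x$. As $t\to\infty$ we have $b\to0$, so (M1) gives $j(x_t)\to j(x_\infty)$ with $x_\infty=\delta_{1/(2\ell)}(x)$. The spectrum is discrete, so the lowest nonvanishing level dominates (B2). For $y=1$,
$$
t^{2\Delta_\beta}(\rho(t)-\omega)(x)\to(2\ell)^{\Delta_\beta}\sum_{\Delta_k=\Delta_\beta}\langle k|j(x_\infty)\rangle\operatorname{tr}\rho\,\mathcal O_k .
$$
The limit is nonzero for some $x$, by the density statement in (M3). With Pinsker's inequality, this proves that (a) is sharp.

The operators $\tilde{\mathcal O}_k$ are linearly independent, $\tilde{\mathcal O}_0=\rho^{1/2}$, and the $\tilde y$ are dense among Hilbert–Schmidt operators. We can therefore fix $y$ such that $\rho_R(y)=0$ and $\operatorname{tr}(\tilde{\mathcal O}_k\tilde y)\ne0$ for some $k$ with $\Delta_k=\Delta_{\min}$. Then
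$$
t^{2\Delta_{\min}}\Psi_t(x\otimes y)\to f(x):=(2\ell)^{\Delta_{\min}}\sum_{\Delta_k=\Delta_{\min}}\langle k|j(x_\infty)\rangle\operatorname{tr}(\tilde{\mathcal O}_k\tilde y).
\tag{B4}
$$
The functional $f$ is normal and $f(1)=0$. By (M3), it is nonzero on $\mathcal M(D)$ for every cap $D\subset O_\ell$.

Both $\rho(t)\otimes\rho_R$ and $\omega\otimes\rho_R$ vanish on $x\otimes y$. The distance of $\Psi_t$ from each is therefore at least a constant times $t^{-2\Delta_{\min}}$. Pinsker's inequality shows that (b) is sharp. Every approximating vector in (c) induces $\omega\otimes\rho_R$, so (c) is sharp too. ∎

## Appendix C: Continuity of mutual information

### 1. Independence of the purification

Let $\Phi\in\mathcal H\otimes\mathcal K$ and $\tilde\Phi\in\mathcal H\otimes\tilde{\mathcal K}$ induce the same state on $\mathcal M(A)'$. There is a partial isometry $W$ intertwining $\mathcal M(A)'$, with $W\Phi=\tilde\Phi$ and $W^*W\Phi=\Phi$. Its matrix elements between $\mathcal K$ and $\tilde{\mathcal K}$ lie in $\mathcal M(A)$.

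For any normal state $\psi$, the map
$$
a\mapsto W^*aW+\psi(a)(1-W^*W)
$$
is a channel from $\mathcal M(A)\otimes B(\tilde{\mathcal K})$ to $\mathcal M(A)\otimes B(\mathcal K)$. It converts the joint state with $B$ in $\Phi$ into that in $\tilde\Phi$. By monotonicity and symmetry,
$$
I(A\mathcal K:B)_\Phi=I(A\tilde{\mathcal K}:B)_{\tilde\Phi}.
$$
When $V_\ell\subset A$ we have $\mathcal M(A)'\subset\mathcal M_\ell$, so $F$ is well defined.

### 2. An a priori bound

We show that
$$
0\le F(\varphi)\le2\log z_q+\log\|\varphi\|_2 .
\tag{C1}
$$
By monotonicity, (M1) and conformal covariance, it suffices to bound $I(V_1\mathcal K:O_q)$ in a purification of a state $\varphi$ on $\mathcal M_1$.

Put $j'=j_{\mathcal M_1'}$, and choose the eigenbasis of $H_0$ to be $J$-real. For $a\in\mathcal M_1'$ and $x\in\mathcal M_1$, Eq. (A1) gives
$$
\omega(a\,\delta_qx)=\langle j'(a^*),q^{H_0}j(x)\rangle=\sum_kq^{\Delta_k}\langle k|j'(a)\rangle\langle k|j(x)\rangle .
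$$

Decompose $|k\rangle=k_+-k_-$ as in (M2), and let $k^\sharp=k_++k_-$, which is a unit vector. Regard these vectors as functionals on the two algebras. Then
$$
k^\sharp\otimes k^\sharp-k\otimes k=2(k_+\otimes k_-+k_-\otimes k_+)\ge0 .
$$
Put $\zeta=\sum_kq^{\Delta_k/2}k^\sharp\in\mathcal P$, so that $\|\zeta\|\le z_q$. The cross terms in $\zeta\otimes\zeta$ are positive. On $\mathcal M_1'\otimes\mathcal M_q$ we thus have
$$
\omega\le\sigma'\otimes\sigma,\qquad \sigma'(a)=\langle\zeta,j'(a)\rangle,\quad \sigma(\delta_qx)=\langle\zeta,j(x)\rangle .
$$

Suppose first that $\varphi$ is induced by $c\Omega$ with $c\in\mathcal M_1'$. Then $\varphi=\langle j'(c^*c),j(\cdot)\rangle$, so $\|\varphi\|_2=\|j'(c^*c)\|$. On $\mathcal M_1'\otimes\mathcal M_q$, the state of $c\Omega$ is dominated by the product functional $\sigma'(c^*\,\cdot\,c)\otimes\sigma$. Its total mass is at most $z_q^2\|\varphi\|_2$. Equation (A2) gives (C1).

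A general state with $\|\varphi\|_2<\infty$ has the form $\langle\xi,j(\cdot)\rangle$ with $\xi\in\mathcal P$. By (M2), it is a $\|\cdot\|_2$-limit of states of the preceding kind. The purifications in the natural cone then converge. Independence of the purification and lower semicontinuity give (C1) for $\varphi$.

### 3. Mixtures

Let $\varphi=\lambda_1\varphi_1+\lambda_2\varphi_2$ be a convex combination of states with finite $\|\cdot\|_2$ norm. We show that
$$
\Big|F(\varphi)-\sum_i\lambda_iF(\varphi_i)\Big|\le2\eta,\qquad \eta=\sum_i\lambda_iS(\varphi_i\|\omega).
\tag{C2}
$$

For $\mathcal N\subset\mathcal M_\ell$, let $\chi(\mathcal N)=\sum_i\lambda_iS(\varphi_i\|\varphi)_{\mathcal N}$. This is the mutual information between $\mathcal N$ and a classical register $X$ recording $i$. Monotonicity and Donald's identity [21] give
$$
0\le\chi(\mathcal N)\le\chi(\mathcal M_\ell)=\eta-S(\varphi\|\omega)\le\eta .
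$$

Suppose $A\cup B\subset O_\ell$. Decomposing over the values of $X$ and using (A2),
$$
I(AX:B)=\sum_i\lambda_iF(\varphi_i)+\chi(B).
$$
By (A3), $I(AX:B)-F(\varphi)=\chi(AB)-\chi(A)\in[0,\eta]$. This proves (C2) in this case.

Suppose $V_\ell\subset A$. Take purifications $\Phi_i$ of $\varphi_i$, and purify $\varphi$ by
$$
\sum_i\sqrt{\lambda_i}\,\Phi_i\otimes|i\rangle_X|i\rangle_Q .
$$
Once $Q$ is traced out, $X$ is classical, so
$$
I(A\mathcal KX:B)=\sum_i\lambda_iF(\varphi_i)+\chi(B).
$$
On the other hand, $F(\varphi)=I(A\mathcal KXQ:B)$. By (A6), this exceeds $I(A\mathcal KX:B)$ by an amount between $0$ and $I(\mathcal M(A)':Q)=\chi(\mathcal M(A)')\le\eta$. This proves (C2).

### 4. Proof of Theorem 3

The bound on $I_{\rm vac}$ is (C1) for $\varphi=\omega$. For (5) we adapt the Alicki–Fannes–Winter decomposition [24] to the natural cone.

Let $0<e=\|\varphi-\omega\|_2\le1$. The functional $\varphi-\omega$ is represented by a $J$-real vector $\xi_+-\xi_-$ with $\xi_\pm\in\mathcal P$ and $\|\xi_\pm\|\le e$. It vanishes on $1$, so
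$$
m:=\langle\xi_+,\Omega\rangle=\langle\xi_-,\Omega\rangle\in[0,e].
$$
Put $\mu=m+e\in[e,2e]$. The vectors $(\xi_\pm+e\Omega)/\mu$ define states $\varphi_\pm$ with
$$
\|\varphi_\pm\|_2\le2,\qquad \varphi+\mu\varphi_-=\omega+\mu\varphi_+ .
$$

By (C1) and (A4),
$$
0\le F(\varphi_\pm)\le2\log z_q+\log2,\qquad S(\varphi_\pm\|\omega)\le\log4,\qquad S(\varphi\|\omega)\le e^2 .
$$
Apply (C2) to both decompositions of the state $(\varphi+\mu\varphi_-)/(1+\mu)$, and multiply by $1+\mu$. This gives
$$
|F(\varphi)-F(\omega)|\le\mu(2\log z_q+\log2)+2e^2+4\mu\log4\le(4\log z_q+2+18\log2)\,e .
$$
Since $2+18\log2<15$, Eq. (5) follows. ∎

## Appendix D: Lower bound on the deficit

We prove Theorem 2(iii). Since $\Delta_\beta>2\Delta_{\min}$, part (ii) reduces the claim to $\mathcal D(t)\ge c\,t^{-4\Delta_{\min}}$ for some $c>0$.

Let $\mathcal M=\mathcal M(A)'$. As $A$ is a cap, $\mathcal M$ is the algebra of a cap inside some $O_\ell$. Let $\mathcal C=\mathcal M\cap\mathcal M(B)'$. For $\mathcal N\subset\mathcal M$, write $\Sigma_{\mathcal N}$ for $S(\Psi_t\|\omega\otimes\rho_R)$ on $\mathcal N\otimes B(R)$. Equations (A6) and (A2) give
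$$
\mathcal D(t)=I(\mathcal M:R)-I(\mathcal C:R)\ge\Sigma_{\mathcal M}-\Sigma_{\mathcal C}-S(\rho(t)\|\omega)_{\mathcal M}.
\tag{D1}
$$
The last term is $O(t^{-4\Delta_\beta})$ by Theorem 1(a).

We use the recovery theorem of Faulkner, Hollands, Swingle and Wang [25]. For an inclusion of von Neumann algebras and a faithful reference state $\sigma$, restriction lowers $S(\psi\|\sigma)$ by at least $-2\log\operatorname{Fid}(\psi,\psi\circ E_\sigma)$. Here $E_\sigma$ is a fixed average of rotated Petz maps. It is a normal, unital, completely positive map into the subalgebra, preserves $\sigma$, and does not depend on $\psi$. By the Fuchs–van de Graaf inequality, the decrease is at least $\frac14\|\psi-\psi\circ E_\sigma\|^2$.

For our product reference state, $E_\sigma=E\otimes\mathrm{id}$, where $E:\mathcal M\to\mathcal C$ preserves $\omega$ and does not depend on $t$. Therefore
$$
\Sigma_{\mathcal M}-\Sigma_{\mathcal C}\ge\tfrac14\|\Psi_t-\Psi_t\circ(E\otimes\mathrm{id})\|^2 .
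$$
Evaluate the functional on the right on $x\otimes y$, with $x\in\mathcal M$ and $y$ as in (B4). This gives
$$
\liminf_{t\to\infty}t^{4\Delta_{\min}}(\Sigma_{\mathcal M}-\Sigma_{\mathcal C})\ge\frac{|f(x)-f(Ex)|^2}{4\|x\|^2\|y\|^2}.
\tag{D2}
$$
It remains to show that $f\circ E\ne f$ on $\mathcal M$.

The map $E$ preserves a faithful normal state. By the mean ergodic theorem [26], its Cesàro means converge pointwise $\sigma$-weakly to an $\omega$-preserving conditional expectation onto its fixed-point algebra $\mathcal F$. By Takesaki's theorem [20], $\mathcal F$ is invariant under the modular flow of $(\mathcal M,\omega)$.

Since $\mathcal F\subset\mathcal C$, it commutes with $\mathcal M(B)$, and hence with all modular translates of $\mathcal M(B)$. These translates generate a modular-invariant subalgebra of $\mathcal M$ for which $\Omega$ is cyclic, by the Reeh–Schlieder property. Takesaki's theorem shows that this subalgebra is all of $\mathcal M$. Thus $\mathcal F$ lies in the centre of $\mathcal M$, and $\mathcal F=\mathbb C1$.

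The Cesàro means of $E$ therefore converge to $x\mapsto\omega(x)1$. If $f\circ E=f$, normality would give $f=f(1)\,\omega=0$ on $\mathcal M$. This contradicts the nonvanishing established after (B4). So the right-hand side of (D2) is positive for some $x$, and (D1) completes the proof. ∎
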